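\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\Slin}{\Sigma_{(1,\ldots,1)}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the classification of fake\\[4pt] linear cycles in Fermat varieties}\footnote{Math. classification: 14C25, 14C30, 14D07}
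\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Duque Franco and Villaflor showed that the Fermat varieties of degree $3$, $4$ and $6$ carry infinitely many Hodge cycles which are not linear, although the tangent spaces of their Hodge loci have maximal dimension. They also classified these cycles. We give a short proof of this theorem, starting from Griffiths' description of the cohomology of a hypersurface. The shape of the cycles follows from one leading monomial, duality and complex conjugation. Their rationality is read off from the eigencomponents of a single linear cycle, for the three degrees at once and with no computation of periods. We also recover the absence of such cycles in other degrees, and the uniqueness of the component of minimal codimension of the Hodge locus through the Fermat point.
\end{abstract}

\section{Introduction}

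Among the components of the Noether--Lefschetz locus of surfaces of degree $d\ge5$ in $\PP^3$, the largest is the family of surfaces containing a line, as was proved by Green \cite{Gre89} and Voisin \cite{Voi88}. The same is expected in every even dimension $n$ when $d\ge 2+\frac6n$. Let $T$ be the space of equations of smooth hypersurfaces of degree $d$ in $\PP^{n+1}$. The Hodge locus $\HL_{n,d}\subseteq T$ consists of those having an integral Hodge cycle of middle degree which is \emph{non-trivial}, that is, has non-zero primitive part. Its largest component should be the family $\Slin$ of hypersurfaces containing a $\PP^{\frac n2}$, whose codimension is
$$
N:=\binom{\frac n2+d}{d}-\left(\frac n2+1\right)^2 .
$$
Otwinowska \cite{Otw02} proved this for $d\gg n$.

More is known at the point $0\in T$ given by the Fermat variety
$$
X=\{F=0\},\qquad F=x_0^d+\cdots+x_{n+1}^d .
$$
For a non-trivial Hodge cycle $\lambda$ of $X$, let $V_\lambda\subseteq(T,0)$ be the germ of analytic scheme along which $\lambda$ remains Hodge. Movasati \cite{Mov17} showed that $\codim T_0V_\lambda\ge N$. He conjectured \cite[Conjecture 18.8]{Mov21} that equality forces $\lambda$ to be a \emph{linear cycle}, meaning that $\lambda_\prim\in\Q^\times[L]_\prim$ for a linear subspace $L\subseteq X$ of dimension $\frac n2$. Villaflor \cite{Vil22b} confirmed this for $d\ne3,4,6$. In the other three degrees Duque Franco and Villaflor found non-linear $\lambda$ with $\codim T_0V_\lambda=N$, which they named \emph{fake linear cycles}. Our purpose is to give a simpler proof of their result. Write $\zeta_k=\exp(2\pi i/k)$ and $\mathbb S^1=\{z\in\Q(\zeta_d):|z|=1\}$.

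\begin{theorem}[{\cite[Theorem 1.1]{DV23}}]\label{thm1}
Let $n$ be even and $d\in\{3,4,6\}$, with $d\ge2+\frac6n$.
\begin{itemize}
\item[(i)] After a permutation of the coordinates, every fake linear cycle $\lambda$ of $X$ satisfies
\begin{equation}\label{eqmain}
\lambda_\prim=c_\lambda\res\left(\frac{P_c\,\Omega}{F^{\frac n2+1}}\right),\qquad
P_c:=\prod_{j=1}^{\frac n2+1}\frac{x_{2j-2}^{d-1}-(c_jx_{2j-1})^{d-1}}{x_{2j-2}-c_jx_{2j-1}},
\end{equation}
where $c_\lambda\in\Q(\zeta_{2d})^\times$, all $c_j$ lie in $\zeta_{2d}^{-3}\,\mathbb S^1$, and $c_j^d\ne-1$ for some $j$.
\item[(ii)] For every such $c=(c_j)$ there are $c_\lambda\in\Q(\zeta_{2d})^\times$ and a fake linear cycle $\lambda$ satisfying \eqref{eqmain}.
\item[(iii)] Different $c$ give different tangent spaces $T_0V_\lambda$. Thus fake linear cycles define infinitely many distinct schemes $V_\lambda$ with $\codim T_0V_\lambda=N$.
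\end{itemize}
\end{theorem}

The proof in \cite{DV23} imports the product shape \eqref{eqmain} from \cite{Vil22b}. It then restricts the $c_j$ by computing periods over vanishing cycles in terms of the Gamma function, determines the action of $\Gal(\Q(\zeta_{2d})/\Q)$ on residue forms, and solves a cocycle problem in each degree separately. Later, in \cite[\S7]{DV25}, the same authors explained fake linear cycles as joins of $0$-dimensional cycles. That construction applies to many other hypersurfaces. It rests on a formula for the periods of a join, and it refers to \cite{DV23} for the classification.

Our main simplification is a choice of basis. We split the class of one true linear cycle into eigenvectors $\theta_b$ of the diagonal automorphisms of $X$. These vectors are defined over $\Q(\zeta_d)$, and complex conjugation permutes them with no scalar factors. Up to a constant, the class \eqref{eqmain} is $\sum_b z^b\theta_b$ with $z_j=c_j/\zeta_{2d}$, so one sees directly when it is rational. We also prove the product shape, in about a page. The point there is that the Gorenstein algebra of $\lambda$ contains a monomial complete intersection of the same socle degree, and duality forces the two to be equal. No result of \cite{DV23,DV25,Mov17,Vil22b} is used, nor any period or cycle class formula. The only inputs are the general facts recalled in \S\ref{sec2}.

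For completeness we include the companion result of \cite{DV23}, which for $d\neq3,4,6$ is due to \cite{Vil22b}. Our proof is the same for all degrees.

\begin{theorem}[{\cite[Theorem 1.2]{DV23}}]\label{thm2}
Let $n$ be even and $d\ge2+\frac6n$. Every component of $\HL_{n,d}$ through the Fermat point has codimension at least $N$, and $\Slin$ is the only one of codimension $N$.
\end{theorem}

After fixing notation in \S\ref{sec2}, we construct the vectors $\theta_b$ in \S\ref{sec3} and establish the product shape in \S\ref{sec4}. Theorem \ref{thm1} is proved in \S\ref{sec5} and Theorem \ref{thm2} in \S\ref{sec6}.

\section{Cohomology of Fermat varieties}\label{sec2}

Throughout, $n\ge 2$ is even and $d\ge2+\frac6n$. Put
$$
m=\tfrac n2+1,\qquad e=d-2,\qquad \sigma=em .
$$
The hypothesis on $d$ says exactly that $d\le\sigma-1$. Let $S=\C[x_0,\ldots,x_{n+1}]$, let $J=\langle x_0^{d-1},\ldots,x_{n+1}^{d-1}\rangle$ be the Jacobian ideal of $F$, and let $R=S/J$. Call a monomial $x^\beta$ \emph{reduced} if all $\beta_i\le e$, and then set $\beta^*_i=e-\beta_i$. We identify $R$ with the span of the reduced monomials. For $P\in R$ homogeneous of degree $|\beta|$,
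\begin{equation}\label{eqdual}
x^{\beta^*}P=(\text{coefficient of $x^\beta$ in $P$})\cdot(x_0\cdots x_{n+1})^e\quad\text{in }R .
\end{equation}
Hence the products $R_k\times R_{2\sigma-k}\to R_{2\sigma}\simeq\C$ are perfect pairings. In particular, for $P\in R_\sigma$ and a linear form $\ell$,
\begin{equation}\label{eqdown}
\ell P\cdot R_{d-1}=0\ \Longrightarrow\ \ell P\cdot R_{\sigma-1}=0\ \Longrightarrow\ \ell P=0 .
\end{equation}

As in \cite{DV23}, a class in $H^n_\dR(X)$ is called rational if its periods lie in $(2\pi i)^{\frac n2}\Q$, and $\Omega=\sum_i(-1)^ix_i\,dx_0\wedge\cdots\widehat{dx_i}\cdots\wedge dx_{n+1}$. We use three classical facts, valid for any smooth hypersurface and its Jacobian ring.

\begin{itemize}
\item[(A)] \emph{Griffiths' theorem} \cite{Gri69}, \cite[\S6.1]{Voi03}. For $0\le q\le n$, the classes $\res(Q\Omega/F^{q+1})$ with $\deg Q=(q+1)d-n-2$ form the step $\mathcal F^{n-q}$ of the Hodge filtration of $H^n_\dR(X)_\prim$. This induces an isomorphism $R_{(q+1)d-n-2}\simeq\mathcal F^{n-q}/\mathcal F^{n-q+1}$.
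\item[(B)] \emph{The tangent space} \cite{CGGH83}, \cite[\S5.3 and Chapter 6]{Voi03}. If $\lambda$ is a Hodge cycle and $P_\lambda\in R_\sigma$ corresponds to $\lambda_\prim$ under (A), then $T_0V_\lambda=(J:P_\lambda)_d\subseteq S_d$.
\item[(C)] \emph{Fields of definition} \cite[\S1]{Del82}. If $F$ has coefficients in $k\subseteq\C$, then $H^n_\dR(X)=H^n_\dR(X/k)\otimes_k\C$. The space $H^n_\dR(X/k)$ contains the residues of forms defined over $k$ and the classes of cycles defined over $k$.
\end{itemize}

The following consequence of (A) is well known, compare \cite{Shi79}.

\begin{proposition}\label{propres}
The map $\omega(P):=\res(P\Omega/F^m)$ is an isomorphism from $R_\sigma$ onto $H^{\frac n2,\frac n2}(X)_\prim$. Thus $\lambda_\prim=\omega(P_\lambda)$ for every Hodge cycle $\lambda$. Moreover, if $x^\beta$ occurs in $P_\lambda$, then so does $x^{\beta^*}$.
\end{proposition}

\begin{proof}
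By (A), the classes $\omega_\beta=\res(x^\beta\Omega/F^{q+1})$, with $x^\beta$ reduced and $|\beta|+n+2=(q+1)d$, are a basis of $H^n_\dR(X)_\prim$. The group $\mu_d^{n+2}$ acts diagonally on $X$, and it acts on $\omega_\beta$ by the character $\prod g_i^{\beta_i+1}$. These characters are distinct and the action preserves the Hodge decomposition, so $\omega_\beta$ has pure type $(n-q,q)$. Complex conjugation inverts characters, so it exchanges the lines $\C\omega_\beta$ and $\C\omega_{\beta^*}$. Since it fixes $\lambda_\prim$, the last assertion follows.
\end{proof}

\section{Eigencomponents of a linear cycle}\label{sec3}

Write $u_j=x_{2j-2}$ and $v_j=x_{2j-1}$ for $1\le j\le m$. We use multi-indices $b\in\{0,\ldots,e\}^m$, and put $\one=(1,\ldots,1)$ and $\e=(e,\ldots,e)$. For $c\in\C^m$ we have
$$
P_c=\sum_b c^b\,u^{\e-b}v^b,\qquad\text{and we set}\qquad I_c=\langle u_j-c_jv_j,\ v_j^{d-1}:1\le j\le m\rangle\supseteq J .
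$$
The $v^b$ are a basis of $S/I_c$. Among the monomials of degree $d$ in $v$, the non-reduced ones are the $m^2$ monomials $v_j^{d-1}v_k$. Therefore $\dim(S/I_c)_d=N$.

\begin{lemma}\label{lemPc}
We have $(J:P_c)=I_c$. Every $P\in R_\sigma$ killed by all the $u_j-c_jv_j$ is a multiple of $P_c$.
\end{lemma}

\begin{proof}
By \eqref{eqmain}, $I_c$ kills $P_c$ in $R$. The elements $v^bP_c$ are independent, because the only monomial of $v^bP_c$ divisible by $u^\e$ is $u^\e v^b$. This proves the first claim. In the second, $P$ and $P_c$ are both orthogonal to the image of $I_c$ in $R_\sigma$. This image is a hyperplane, since $(S/I_c)_\sigma=\C v^\e$.
\end{proof}

The linear space $L_c=\{u_j=c_jv_j,\ 1\le j\le m\}$ lies in $X$ exactly when $c_j^d=-1$ for all $j$. Its class is then determined up to a scalar by a familiar tangent space argument, compare \cite{Dan17} and \cite[\S2]{Vil22b}.

\begin{lemma}\label{lemlin}
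If $L_c\subseteq X$, then $P_{[L_c]}\in\C^\times P_c$. For any $c\in\C^m$, a Hodge cycle $\lambda$ with $P_\lambda\in\C^\times P_c$ is linear if and only if $c_j^d=-1$ for all $j$.
\end{lemma}

\begin{proof}
Let $L\subseteq X$ be a linear space of dimension $\frac n2$, and let $h$ be the hyperplane class. Then $[L]_\prim\ne0$, as otherwise $[L]=h^{n/2}/d$ would have self-intersection $1/d$. The hypersurfaces near $X$ that contain $L$ belong to $V_{[L]}$, so $I(L)_d\subseteq T_0V_{[L]}$. By (B) and \eqref{eqdown}, the linear equations of $L$ kill $P_{[L]}$.

For $L=L_c$, Lemma \ref{lemPc} now gives the first claim, and with it the ``if'' part of the second. Conversely, if $P_{[L]}\in\C^\times P_c$, then the equations of $L$ lie in $I_c$. Hence $L_c=L\subseteq X$.
\end{proof}

Let $\zeta=\zeta_{2d}$, $K=\Q(\zeta_d)$ and $\theta=[L_{\zeta\one}]_\prim$. By Lemma \ref{lemlin}, $\theta=\kappa\,\omega(P_{\zeta\one})$ with $\kappa\ne0$. Since $\kappa$ is a coordinate of $\theta$ in the basis $\omega_\beta$, fact (C) gives $\kappa\in\Q(\zeta)^\times$. (Its value is computed in \cite{Vil22a}, but we do not need it.) Define
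$$
\theta_b:=\kappa\,\zeta^{|b|}\,\omega(u^{\e-b}v^b).
$$
These classes are linearly independent, their sum is $\theta$, and
\begin{equation}\label{eqexp}
\kappa\,\omega(P_{\zeta z})=\sum_bz^b\theta_b\qquad\text{for all }z\in\C^m .
\end{equation}
The idea of projecting a linear cycle to eigenspaces goes back to Ran \cite{Ran81} and Shioda \cite{Shi79}.

\begin{proposition}\label{proptheta}
For every $b$ we have $\theta_b\in H^n(X,K)$ and $\overline{\theta_b}=\theta_{\e-b}$.
\end{proposition}

\begin{proof}
Let $g\in\mu_d^m$ act on $X$ by $v_j\mapsto g_jv_j$. Then $g^*\theta_b=g^{b+\one}\theta_b$, so orthogonality of characters gives
\begin{equation}\label{eqproj}
\theta_b=\frac1{d^m}\sum_{g\in\mu_d^m}g^{-(b+\one)}\,g^*\theta .
\end{equation}
Both claims follow, since each $g^*\theta$ is rational and $-(b+\one)\equiv(\e-b)+\one$ modulo $d$.
\end{proof}

\section{The Gorenstein algebra of an extremal Hodge cycle}\label{sec4}

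This section proves Movasati's bound and describes the case of equality. The statements are due to \cite{Mov17} and \cite[Propositions 4.1 and 5.3]{Vil22b}. We follow those works in reducing the bound to a count of the divisors of a monomial.

\begin{lemma}\label{lemcount}
A reduced monomial $x^\alpha$ of degree $\sigma$ has at least $N$ monomial divisors of degree $d$. Equality holds if and only if all $\alpha_i\in\{0,e\}$.
\end{lemma}

\begin{proof}
If all $\alpha_i\in\{0,e\}$, then $x^\alpha$ is $v^\e$ up to a permutation, and the number is $N$. In general it is the coefficient of $s^d$ in $\prod_i[\alpha_i]$, where $[k]=1+s+\cdots+s^k$. Suppose some exponent is not in $\{0,e\}$. As $e$ divides $\sigma$, there are two such exponents, say $0<q\le p<e$. Replacing them by $q-1$ and $p+1$ does not increase the number of divisors, because
$$
[p][q]-[p+1][q-1]=s^q+\cdots+s^p .
$$
This move increases $\sum\alpha_i^2$, so after finitely many moves all exponents are in $\{0,e\}$. The last move has $(p,q)=(e-1,1)$, and it lowers the product by $(s+\cdots+s^{e-1})[e]^{m-1}$. This polynomial has positive coefficients in all degrees $1,\ldots,\sigma-1$, in particular in degree $d$.
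\end{proof}

\begin{proposition}\label{propshape}
Every non-trivial Hodge cycle $\lambda$ of $X$ has $\codim T_0V_\lambda\ge N$. Equality holds if and only if, after a permutation of the coordinates, $P_\lambda\in\C^\times P_c$ for some $c\in(\C^\times)^m$.
\end{proposition}

\begin{proof}
Put $P=P_\lambda$ and $A=S/(J:P)$, so that $\codim T_0V_\lambda=\dim A_d$ by (B). If $P\in\C^\times P_c$, then $\dim A_d=N$ by Lemma \ref{lemPc}.

In general, let $x^\beta$ be the lexicographically largest monomial of $P$. If $x^\gamma$ divides $x^{\beta^*}$, then $x^{\gamma+\beta}$ is reduced, so it is the largest monomial of $x^\gamma P\in R$. Hence the divisors of $x^{\beta^*}$ are linearly independent in $A$, and Lemma \ref{lemcount} gives $\dim A_d\ge N$.

Assume $\dim A_d=N$. By the same lemma we may permute the coordinates so that $x^\beta=u^\e$ and $x^{\beta^*}=v^\e$. The independence just proved says that
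$$
B:=\C[v_1,\ldots,v_m]/\langle v_1^{e+1},\ldots,v_m^{e+1}\rangle
$$
is a subalgebra of $A$, and our assumption says that $A_d=B_d$. This equality passes to all higher degrees, since $A_k=B_k$ implies
$$
A_{k+1}=A_1B_{k-1}B_1\subseteq A_kB_1=B_{k+1}.
$$
As $d\le\sigma-1$, we get $\dim A_{\sigma-1}=\dim B_{\sigma-1}=m$. The maps $R_1\to R_{\sigma+1}$ and $R_{\sigma-1}\to R_{2\sigma-1}$ given by multiplication by $P$ are transposes of each other, so their ranks $\dim A_1$ and $\dim A_{\sigma-1}$ agree. Therefore $A_1=B_1$.

Thus each $u_j$ equals some linear form $\sum_k a_kv_k$ in $A$. The $(e+1)$-st power of this form vanishes in $B$, and for $k\ne l$ its coefficient of $v_k^ev_l$ is $(e+1)a_k^ea_l$. So at most one $a_k$ is non-zero, and we may write $u_j=c_jv_{\pi(j)}$ in $A$.

Finally, $u^\e$ occurs in $P$, so $v^\e$ does too by Proposition \ref{propres}. By \eqref{eqdual} this means $u^\e P\ne0$, that is,
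$$
\prod_j(c_jv_{\pi(j)})^e\ne0\quad\text{in }B .
$$
Hence all $c_j\ne0$ and $\pi$ is a permutation. After reordering the $v_j$, all the forms $u_j-c_jv_j$ kill $P$, and Lemma \ref{lemPc} gives $P\in\C^\times P_c$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

By Proposition \ref{propshape} and \eqref{eqexp}, a non-trivial Hodge cycle has $\codim T_0V_\lambda=N$ if and only if, up to a permutation of the coordinates, its primitive part has the form
\begin{equation}\label{eqclass}
w\kappa\,\omega(P_c)=\sum_bwz^b\,\theta_b,\qquad w\in\C^\times,\quad z\in(\C^\times)^m,\quad c=\zeta z .
\end{equation}
By Lemma \ref{lemlin} it is fake exactly when some $c_j^d\ne-1$. All the classes \eqref{eqclass} are primitive of type $(\frac n2,\frac n2)$, so we only have to decide which of them are rational.

For $d=3,4,6$ the field $K$ is imaginary quadratic. Hence a class is rational if and only if it is defined over $K$ and real. By Proposition \ref{proptheta}, for the class \eqref{eqclass} this means
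$$
wz^b\in K\quad\text{and}\quad\overline{wz^b}=wz^{\e-b}\qquad\text{for all }b .
$$
Taking for $b$ the zero vector and the unit vectors, we obtain
\begin{equation}\label{eqrat}
w\in K^\times,\qquad \overline w=wz^\e,\qquad z_1,\ldots,z_m\in\mathbb S^1 ,
\end{equation}
and these conditions clearly imply the ones for all $b$. Now $c_\lambda=w\kappa$ lies in $\Q(\zeta)^\times$, and $\zeta\,\mathbb S^1=\zeta^{-3}\,\mathbb S^1$ because $\zeta^4\in\mathbb S^1$. This proves (i).

Given $z\in(\mathbb S^1)^m$, a solution of \eqref{eqrat} is $w=1+\overline{z^\e}$ if $z^\e\ne-1$, and $w=\zeta_d-\overline{\zeta_d}$ otherwise. Multiplying $w$ by a suitable positive integer makes the class \eqref{eqclass} integral. This proves (ii).

By (B) and \eqref{eqdown}, a linear form $\ell$ lies in $(J:P_c)=I_c$ if and only if $\ell S_{d-1}\subseteq T_0V_\lambda$. So $T_0V_\lambda$ determines $c$. The set $\mathbb S^1$ is infinite, as it contains $(r+\zeta_d)/(r+\overline{\zeta_d})$ for all $r\in\Q$. This proves (iii).\qed

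\medskip

The same basis shows why the other degrees behave differently.

\begin{proposition}[{\cite[Theorem 1.1]{Vil22b}}]
If $d\ne3,4,6$, then $X$ has no fake linear cycles.
\end{proposition}

\begin{proof}
Choose $t$ prime to $d$ with $1<t<d-1$, and let $\tau\in\Gal(K/\Q)$ send $\zeta_d$ to $\zeta_d^t$. By \eqref{eqproj}, $\tau(\theta_b)=\theta_{b'}$, where $b'+\one\equiv t(b+\one)$ modulo $d$. If \eqref{eqclass} is rational, then $w,z_j\in K$ and $\tau(wz^b)=wz^{b'}$ for all $b$. Fix $j$, and choose $b$ once with $b_j'=0$ and once with $b'_j=e$. In both cases $b_j<e$, as $t\not\equiv\pm1$. Raising $b_j$ by one changes $b_j'$ by $t$ in the first case and by $t-d$ in the second. Hence $z_j^t=\tau(z_j)=z_j^{t-d}$. So $c_j^d=-z_j^d=-1$, and the cycle is linear.
\end{proof}

\section{A second order obstruction and proof of Theorem \ref{thm2}}\label{sec6}

As in \cite[\S6]{DV23}, fake linear cycles are excluded at second order. There this is done with Maclean's quadratic fundamental form \cite{Mac05}. We obtain the one value that is needed directly from a Taylor expansion.

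\begin{proposition}\label{propsmooth}
Let $\lambda$ be a Hodge cycle with $P_\lambda\in\C^\times P_c$, where $c\in(\C^\times)^m$. If the scheme $V_\lambda$ is smooth, then $c_j^d=-1$ for all $j$.
\end{proposition}

\begin{proof}
Let $\Gamma\subseteq\PP^{n+1}\setminus X$ be a tube over a cycle Poincar\'e dual to $\lambda$. For $M\in S_{kd-n-2}$ put $\phi(M)=\int_\Gamma M\Omega/F^k$. Up to a non-zero constant, this is the cup product of $\lambda$ with $\res(M\Omega/F^k)$. Griffiths' reduction of the pole order \cite{Gri69} says that $mM\,\partial_iF\,\Omega/F^{m+1}-\partial_iM\,\Omega/F^m$ is exact for $M\in S_{\sigma+1}$, where $\partial_i=\partial/\partial x_i$. Thus
\begin{equation}\label{eqred}
md\,\phi(x_i^{d-1}M)=\phi(\partial_iM).
\end{equation}

Let $G\in(I_c)_d=T_0V_\lambda$. By smoothness there is an arc $F_s=F+sG+s^2H+\cdots$ in $V_\lambda$. For $Q\in S_{\sigma-d}$ the residue of $Q\Omega/F_s^{m-1}$ lies in $\mathcal F^{\frac n2+1}$, so $\int_\Gamma Q\Omega/F_s^{m-1}=0$ for small $s$. The coefficients of $s$ and $s^2$ give
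$$
\phi(QG)=0,\qquad m\,\phi(QG^2)=2\,\phi(QH).
$$
By the first equation $\phi$ vanishes on $(I_c)_\sigma$. It does not vanish on all of $S_\sigma$, because $\lambda_\prim\ne0$. Hence $\phi(v^\e)\ne0$.

Fix $j$, and abbreviate $x=u_j$, $y=v_j$, $a=c_j$ and $\ell=x-ay$. In the second equation take $G=\ell D$ and $Q=\ell E$, with $D\in S_{d-1}$ and $E\in S_{\sigma-d-1}$. Then $QH\in I_c$, so $\phi(\ell^3ED^2)=0$. The products $ED^2$ span $S_{\sigma+d-3}$, so $\phi$ vanishes on $\ell^3S_{\sigma+d-3}$. Put $W=\prod_{k\ne j}v_k^e$. Using \eqref{eqred} and then $x\equiv ay$ modulo $I_c$, we find
\begin{align*}
0&=md\,\phi\big(\ell^3x^{d-2}y^{d-3}W\big)\\
&=md\,\phi\big((x^{d+1}y^{d-3}-3ax^dy^{d-2}+3a^2x^{d-1}y^{d-1}-a^3x^{d-2}y^d)W\big)\\
&=\phi\big((2xy^{d-3}-3ay^{d-2}-a^3x^{d-2})W\big)=-a(1+a^d)\,\phi(v^\e).
\end{align*}
Therefore $a^d=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
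First let $L=L_c\subseteq X$. Consider the map $(g,G)\mapsto(F+G)\circ g$ on the germ of $\mathrm{GL}_{n+2}\times I(L)_d$ at $(1,0)$. It takes values in $V_{[L]}\cap\Slin$, and its differential has image $J_d+I(L)_d=(I_c)_d=T_0V_{[L]}$. So $V_{[L]}$ is smooth of codimension $N$ and the map is onto it. In particular $V_{[L]}\subseteq\Slin$.

Now let $\Sigma\subseteq\HL_{n,d}$ be any irreducible subvariety through $0$. In a ball around $0$, the set $\HL_{n,d}$ is the union of the countably many closed analytic sets on which a given integral class $\lambda$ with $\lambda_\prim\neq0$ is Hodge. By Baire's theorem, a branch of $\Sigma$ at $0$ lies in some $V_\lambda$. Proposition \ref{propshape} gives
$$
\codim\Sigma\ \ge\ \codim V_\lambda\ \ge\ \codim T_0V_\lambda\ \ge\ N .
$$
If $\codim\Sigma=N$, all these are equalities, so $V_\lambda$ is smooth. By Propositions \ref{propshape} and \ref{propsmooth} and Lemma \ref{lemlin}, after permuting the coordinates we have $V_\lambda=V_{[L_c]}$ with $L_c\subseteq X$. Hence $\Sigma\subseteq\Slin$.

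The variety $\Slin$ is closed and irreducible, as one sees from the incidence correspondence over the Grassmannian. It lies in $\HL_{n,d}$, because the class of a linear space is never trivial (see the proof of Lemma \ref{lemlin}). So its codimension is at least $N$, and it equals $N$ by the first paragraph. Thus $\Slin$ is a component, and it is the only one through $0$ of codimension $N$.
\end{proof}

\end{document}
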